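# A FIRST MOMENT PROOF OF SUBCRITICALITY IN THE POISSON BOOLEAN MODEL

Claude

*Autonomous unpublished manuscript*

Gouéré proved that the Poisson Boolean model in $\mathbb{R}^d$ with random radius $R$ has a subcritical phase exactly when $E(R^d)$ is finite. He also proved that, at small densities, the diameter of the cluster of the origin has a moment of order $s$ exactly when $E(R^{d+s})$ is finite. We obtain both theorems, with an explicit constant, from one count of chains of balls. No renormalization is used.

**1. Introduction.** In the Poisson Boolean model, the points of a Poisson process of density $\lambda$ on $\mathbb{R}^d$ are the centers of balls whose radii are independent copies of a random variable $R$. Write $\Sigma$ for the region covered by the balls, $S$ for the component of the origin in $\Sigma$ and $D$ for the diameter of $S$. This paper concerns the size of $S$ at small densities.

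Hall [6] (see also [8]) showed that $S$ is almost surely bounded for small $\lambda$ when $E(R^{2d-1})$ is finite, and Sapozhnikov [10] treated some heavier tails. Menshikov, Popov and Vachkovskaia [9] showed that, for a positive integer $s$, the finiteness of $E(R^{2sd})$ implies that of $E(D^s)$ for small $\lambda$. Gouéré [2] found the optimal conditions: $E(R^d)<\infty$ for the first property and $E(R^{d+s})<\infty$ for the second.

The proof in [2] is a renormalization. It localizes a crossing event, covers two spheres by small balls, and uses independence to bound the crossing probability at one scale by its square at the previous scale. It then estimates the errors caused by large balls, chooses an initial scale and analyzes the resulting nonlinear recursion. The argument was reworked or extended in [3, 4, 11], and finer renormalization inequalities appear in [1]. To our knowledge, all earlier proofs under the optimal conditions use such a recursion.

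We use a union bound instead. The expected number of chains of overlapping balls involves the product of the factors $\max(r_{i-1},r_i)^d$, where the $r_i$ are the successive radii. A large radius lying between two small ones therefore appears with the power $2d$, which is too much. Our remedy is to *link two balls as soon as their distance is less than the smaller radius*, and to take a chain with the fewest balls. Such a chain can only pass from one large ball to another through small balls if it uses many of them. As a result, each $\max(r_{i-1},r_i)$ can be replaced by $r_i$ at a constant cost per ball (Lemma 3.3), and the union bound becomes a geometric series with ratio proportional to $\lambda E(R^d)$.

The closest earlier argument that we know is due to Gracar, Lüchtrath and Mörters [5], who study weight-dependent random connection models. They too add edges to the graph and then apply the first moment method to paths without shortcuts, which they analyze through a decomposition into skeletons. For the Boolean model, their theorem covers Pareto radii having a moment of order larger than $d$. What we add is the linking rule above and the deterministic inequality of Lemma 3.3. These make a decomposition unnecessary and give the optimal conditions for every law of $R$.

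**2. Notation and statement of the results.** Let $d\ge1$ be an integer. We write $\|\cdot\|$ for the Euclidean norm, $B(c,r)$ for the open ball with center $c$ and radius $r$, and $v_d$ for the volume of $B(0,1)$. The distance between two sets is $\operatorname{dist}(A,A')=\inf\{\|x-x'\|:x\in A,\ x'\in A'\}$.

Given $\lambda>0$ and a probability measure $\nu$ on $]0,+\infty[$, let $\xi$ be a Poisson process on $\mathbb{R}^d\times\,]0,+\infty[$ with intensity $m(dc,dr)=\lambda\,dc\,\nu(dr)$. Let $R,R_1,R_2,\dots$ be independent random variables with law $\nu$. Set

$$\Sigma=\bigcup_{(c,r)\in\xi}B(c,r).$$

The connected component of $0$ in $\Sigma$ is called $S$, and its Euclidean diameter is called $D$. If $0\notin\Sigma$, then $S=\varnothing$ and $D=0$. *Percolation* is the event $\{D=\infty\}$. Finally, put

$$K=(3e^4)^d\,v_d .$$

The next two statements are Theorems 2.1 and 2.2 of [2], with the value $1/K$ for the dimensional constant that appears there.

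THEOREM 2.1. *For any law $\nu$, these two conditions are equivalent:*

1. *$E(R^d)$ is finite;*
2. *percolation has probability zero for all sufficiently small $\lambda>0$.*

*When they hold, percolation has probability zero for every $\lambda<(KE(R^d))^{-1}$.*

THEOREM 2.2. *For any law $\nu$ and any real $s>0$, these two conditions are equivalent:*

1. *$E(R^{d+s})$ is finite;*
2. *$E(D^s)$ is finite for all sufficiently small $\lambda>0$.*

*When they hold, $E(D^s)$ is finite for every $\lambda<(KE(R^d))^{-1}$.*

**3. Proofs.** Lemma 3.4 gives the implications $1\Rightarrow2$, with the stated range of $\lambda$, and Lemma 3.5 gives their converses. The only result we quote is the following case of the Mecke formula ([7], Theorem 4.4): for every measurable set $V\subset(\mathbb{R}^d\times\,]0,+\infty[)^n$, the expected number of $n$-tuples of pairwise distinct points of $\xi$ that belong to $V$ is $m^{\otimes n}(V)$.

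3.1. *Proof of the main inequality.* In this subsection, $\lambda$ and $\nu$ are arbitrary. For $\alpha>0$, let $G(\alpha)$ be the event that some connected component of $\Sigma$ meets both $B(0,\alpha)$ and the complement of $B(0,2\alpha)$. For $n\ge1$, set

$$W_n=\prod_{i=1}^n\bigl(K\lambda R_i^d\bigr)\qquad\text{and}\qquad T_n=4(R_1+\cdots+R_n).$$

PROPOSITION 3.1. *For every $\alpha>0$,*

$$P(G(\alpha))\le\sum_{n\ge1}E\bigl(W_n\,1_{T_n\ge\alpha}\bigr).\tag{1}$$

The proof uses two deterministic lemmas. The first one selects the balls to be counted.

LEMMA 3.2. *If $G(\alpha)$ occurs, then there are an integer $n\ge1$ and pairwise distinct points $(c_1,r_1),\dots,(c_n,r_n)$ of $\xi$ such that, with $c_0=0$, $r_0=\alpha$ and $r_{n+1}=+\infty$,*

$$\|c_i-c_{i-1}\|\le3\max(r_{i-1},r_i)\qquad\text{for }1\le i\le n\tag{2}$$

*and*

$$\min(r_{i-1},r_{j+1})\le4(r_i+\cdots+r_j)\qquad\text{for }1\le i\le j\le n.\tag{3}$$

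PROOF. Given a sequence of $n\ge0$ points $(c_k,r_k)$ of $\xi$, write $B_k=B(c_k,r_k)$ for $0\le k\le n$, and let $B_{n+1}$ be the complement of $B(0,2\alpha)$. Call the sequence a *chain* if

$$\operatorname{dist}(B_k,B_{k+1})<\min(r_k,r_{k+1})\qquad\text{for }0\le k\le n.\tag{4}$$

Since the balls are open, two points in the same component of $\Sigma$ are joined by finitely many successively overlapping balls. Hence a chain exists. Choose one with $n$ minimal.

The empty sequence is not a chain, because $B(0,\alpha)$ is at distance $\alpha$ from the complement of $B(0,2\alpha)$. Thus $n\ge1$. The points are distinct, since otherwise we could erase a loop. Inequality (2) follows from (4) and the bound

$$\|c_i-c_{i-1}\|\le r_{i-1}+\operatorname{dist}(B_{i-1},B_i)+r_i .$$

Finally, by minimality, deleting $B_i,\dots,B_j$ does not leave a chain. This fact, the triangle inequality and (4) give, in turn,

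$$\begin{aligned}
\min(r_{i-1},r_{j+1})&\le\operatorname{dist}(B_{i-1},B_{j+1})\\
&\le\operatorname{dist}(B_{i-1},B_i)+\sum_{k=i}^j\bigl(2r_k+\operatorname{dist}(B_k,B_{k+1})\bigr)\\
&\le r_i+3\sum_{k=i}^jr_k .
\end{aligned}$$

This implies (3). $\square$

The second lemma bounds the total decrease of $\log r_i$ along the chain. As in Banach's indicatrix formula, we compute this decrease by counting the downcrossings of each level.

LEMMA 3.3. *If positive reals $r_0,\dots,r_n$ satisfy (3) with $r_{n+1}=+\infty$, then*

$$\prod_{i=1}^n\max(r_{i-1},r_i)\le e^{4n}\prod_{i=1}^nr_i .$$

PROOF. Fix $h>0$ and split $\{k\in\{1,\dots,n\}:r_k\le h\}$ into maximal intervals of consecutive integers. Each index $i$ such that $r_i\le h<r_{i-1}$ is the left end of one of these intervals, say $\{i,\dots,j\}$. We have $r_{j+1}>h$, even when $j=n$, so (3) gives $h\le4(r_i+\cdots+r_j)$. The intervals are disjoint, and therefore

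$$h\sum_{i=1}^n1_{r_i\le h<r_{i-1}}\le4\sum_{k=1}^nr_k\,1_{r_k\le h}.$$

Integrating both sides over $]0,+\infty[$ against $dh/h^2$, we get

$$\sum_{i=1}^n\log\frac{\max(r_{i-1},r_i)}{r_i}\le4n.\qquad\square$$

PROOF OF PROPOSITION 3.1. Let $V_n$ be the set of all $n$-tuples $(c_i,r_i)_{1\le i\le n}$ of points of $\mathbb{R}^d\times\,]0,+\infty[$ that satisfy (2) and (3), with the conventions of Lemma 3.2. By that lemma and the Mecke formula,

$$P(G(\alpha))\le\sum_{n\ge1}m^{\otimes n}(V_n).$$

Fix radii satisfying (3). Integrate over $c_n,c_{n-1},\dots,c_1$, in this order. By Lemma 3.3, the set of centers allowed by (2) has Lebesgue measure

$$\prod_{i=1}^nv_d\,3^d\max(r_{i-1},r_i)^d\le\prod_{i=1}^n\bigl(Kr_i^d\bigr).$$

Moreover, the case $i=1$, $j=n$ of (3) reads $\alpha\le4(r_1+\cdots+r_n)$. Integration over the radii now gives $m^{\otimes n}(V_n)\le E(W_n1_{T_n\ge\alpha})$. $\square$

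3.2. *Proof of the sufficiency of the moment conditions.* Both conclusions are read off from (1).

LEMMA 3.4. *Suppose that $q=K\lambda E(R^d)<1$. Then $D$ is almost surely finite and, for every $s>0$,*

$$E(D^s)\le16^sK\lambda\,E(R^{d+s})\sum_{n\ge1}n^{s+1}q^{n-1}.$$

PROOF. If $D>4\alpha$, then $S$ contains $0$ and is not contained in $B(0,2\alpha)$, so $G(\alpha)$ occurs. By (1),

$$P(D>4\alpha)\le\sum_{n\ge1}E\bigl(W_n1_{T_n\ge\alpha}\bigr).\tag{5}$$

As $\sum_nE(W_n)=\sum_nq^n$ is finite, dominated convergence shows that the right-hand side tends to $0$ as $\alpha\to\infty$. Hence $D$ is almost surely finite.

Now integrate (5) against $s\alpha^{s-1}\,d\alpha$ and use $T_n^s\le(4n)^s(R_1^s+\cdots+R_n^s)$. This yields

$$4^{-s}E(D^s)\le\sum_{n\ge1}E(W_nT_n^s)\le\sum_{n\ge1}(4n)^s\,n\,K\lambda E(R^{d+s})\,q^{n-1}.\qquad\square$$

3.3. *Proof of the necessity of the moment conditions.* One large ball covering the origin suffices here. The argument is standard; compare Lemma 3.9 of [2] and Section 2.2 of [4].

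LEMMA 3.5. *Let $\lambda>0$ and $s>0$. If $E(R^d)=\infty$, then $D=\infty$ almost surely. If $E(R^{d+s})=\infty$, then $E(D^s)=\infty$.*

PROOF. The set of pairs $(c,r)$ such that $\|c\|<r$ and $r>\alpha$ has $m$-measure

$$u(\alpha)=\lambda v_dE(R^d1_{R>\alpha}).$$

If $\xi$ contains such a pair, then $B(c,r)\subset S$. Therefore

$$P(D>2\alpha)\ge1-e^{-u(\alpha)}.$$

If $E(R^d)$ is infinite, so is $u(\alpha)$ for every $\alpha$. Then $D=\infty$ almost surely, and both claims hold.

Otherwise $u(0)$ is finite, and $1-e^{-u(\alpha)}\ge e^{-u(0)}u(\alpha)$. Integration against $s\alpha^{s-1}\,d\alpha$ gives

$$2^{-s}E(D^s)\ge e^{-u(0)}\lambda v_dE(R^{d+s}),$$

which proves the second claim. $\square$

REMARKS. 1. For $q<1$, inequality (1) also shows that $P(G(\alpha))\to0$ as $\alpha\to\infty$. This is the stronger form of subcriticality that is implicit in [2] and used in [1, 4]. Renormalization further shows that $E(R^{d+s})<\infty$ implies $E(D^s)<\infty$ at every density where this convergence holds [4]. That extension goes beyond Theorems 2.1 and 2.2, and we do not reprove it.

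2. The only geometric facts used in Sections 3.1 and 3.2 are the triangle inequality and an upper bound on the volume of balls. Lemma 3.4 therefore holds, with the same proof and with $K=(3e^4)^dv$, in any separable metric space carrying a measure $\mu$ such that $\mu(B(x,r))\le vr^d$ for all $x$ and $r$. Here $d>0$ may be any real, any point may serve as the origin, and clusters are defined through overlapping balls. This gives the sufficiency part of the results of [11] without the doubling and uniform perfectness assumptions made there.
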